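\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Step}{\textsc{Step}}
\newcommand{\Climb}{\textsc{Climb}}
\newcommand{\SLDClimb}{\textsc{SLD-Climb}}

\title{Optimal Parallel Dendrogram Computation\\ by Climbing a Rooted Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The single-linkage dendrogram (SLD) of an edge-weighted tree records how clusters form when the edges are contracted from lightest to heaviest. Dhulipala, Dong, Gowda and Gu proved that the SLD of an $n$-vertex tree can be computed deterministically in $O(n\log h)$ work and $O(\log^2 n\log^2 h)$ depth, where $h$ is the height of the SLD. Their proof combines a theory of dendrogram merging with tree contraction and meldable heaps.

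We give a short proof that uses none of these and lowers the depth to $O(\log^2 n)$. Root the tree, let every edge climb until a heavier edge blocks it, and sort the edges that stop at the same vertex. The sorted lists are the paths of the SLD. The climbing is done by a recursion that skips every other level of the tree, and the work bound holds because at most $h$ edges pass through any vertex.
\end{abstract}

\section{Introduction}

Single-linkage clustering builds a hierarchy on a data set by repeatedly joining the two closest clusters. Only the edges of a minimum spanning tree matter for this process~\cite{GR69}, so its input may be taken to be an edge-weighted tree $T$ on $n$ vertices. Its output, the \defn{single-linkage dendrogram (SLD)}, is the binary tree that has a leaf for each vertex and an internal node for each join. The standard sequential algorithm sorts the edges and feeds them to Union-Find, in $O(n\log n)$ time.

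Wang et al.~\cite{WYGS21} matched this work in polylogarithmic depth using randomization. Dhulipala, Dong, Gowda and Gu~\cite{DDGG24} then showed that the global sort can be avoided. Their main theorem is a deterministic algorithm with $O(n\log h)$ work and $O(\log^2 n\log^2 h)$ depth, where $h$ is the height of the output. The algorithm contracts the input by rakes and compresses, and keeps a path of each partial dendrogram in a binomial heap extended with a parallel filter operation. Its proof needs a theorem on merging two dendrograms, separate arguments for rake and for compress that filtered nodes have found their final parents, and an invariant describing which path each heap holds. The same paper gives two lighter algorithms, each with one weaker bound: ParUF has $O(h\log n)$ depth, and RCTT is analyzed at $O(n\log n)$ work.

It is natural to ask how much of this machinery the theorem requires. We show that prefix sums, sorting, and rooting the tree once are enough. The resulting algorithm is deterministic, takes $O(n\log h)$ work and $O(\log^2 n)$ depth, and is not told $h$. Since $h\ge\log n$, it meets the bounds of all three algorithms of~\cite{DDGG24} at once.

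The starting point is that, once $T$ is rooted, the clusters with a given topmost vertex form a path in the SLD. It therefore suffices to send each edge to the top of the cluster that it creates, and to sort what arrives at each vertex. No partial dendrogram is ever built. Path decompositions of this kind are known, and sorting buckets of edges into paths is also how RCTT and \textsc{Pandora}~\cite{SPL24} finish; Appendix~\ref{sec:related} gives details. The contributions of this paper are:
\begin{itemize}
\item A reduction from SLD computation to moving tokens up the input tree, along routes that use each vertex at most $h$ times (Section~\ref{sec:paths}).
\item A five-line recursion that moves all the tokens in $O(n\log h)$ work and $O(\log^2 n)$ depth, giving a self-contained proof of the main theorem of~\cite{DDGG24} with a better depth bound (Section~\ref{sec:climb}).
\end{itemize}

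\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
The input is a tree $T=(V,E)$ with $n\ge3$ vertices and edge weights $w$, given by adjacency arrays.\footnote{This is the usual input format for parallel tree algorithms, including tree contraction. An unordered edge list can be converted by integer sorting. With the concurrent writes that~\cite{DDGG24} allows, this takes $O(n\log\log n)=O(n\log h)$ work and $O(\log n)$ PRAM steps deterministically, using superlinear space~\cite{BDH91}.} Weights are only compared. Ties are broken by edge index, so we treat the weights as distinct. In a rooted tree, the \defn{level} of a vertex is its number of edges from the root. Logarithms are to base~2.

\paragraph{Model.}
As in~\cite{DDGG24}, we use the binary-forking model~\cite{BFGS20}. \defn{Work} counts all operations, and \defn{depth} counts those on the longest chain of dependencies. A parallel loop with $s$ iterations adds $O(\log s)$ depth.

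\subsection{Parallel Primitives}\label{sec:primitives}

We use three deterministic textbook routines~\cite{JaJa92}.
\begin{itemize}
\item \textbf{Prefix sums} of $s$ numbers take $O(s)$ work and $O(\log s)$ depth. Hence we can filter an array, or concatenate a sequence of arrays, in linear work and logarithmic depth. The size of a concatenation is the number of arrays plus their total length.
\item \textbf{Sorting} $s$ keys takes $O(s\log s)$ work and $O(\log^2 s)$ depth~\cite{Cole88}.
\item \textbf{Rooting} a tree, that is, finding the parent, children and level of every vertex, takes $O(n)$ work and $O(\log^2 n)$ depth by an Euler tour and list ranking~\cite{TV85,AM91}.
\end{itemize}
The last two are work-optimal PRAM algorithms with logarithmically many steps. The stated depths come from running each step as a parallel loop.

\subsection{Single-Linkage Clustering}

Start with each vertex as its own cluster and process the edges by increasing weight. Each edge $e$ joins the clusters of its endpoints into a new cluster $C(e)$. Thus $C(e)$ is the component containing $e$ in the subgraph of edges of weight at most $w(e)$.

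The SLD has leaves $V$ and internal nodes $E$. The children of $e$ are the nodes of the two clusters that it joins. The task is to output the parent of every node. The height $h$ is the largest number of internal nodes on a leaf-to-root path, so $\log n\le h\le n-1$. The definition says that
\begin{equation}\label{eq:anc}
\text{the ancestors of leaf $v$, from the bottom up, are the edges $e$ with $v\in C(e)$, by increasing weight.}
\end{equation}
In particular, each vertex lies in at most $h$ of the clusters $C(e)$.

\section{A Climbing-based Algorithm}\label{sec:algorithm}

We first split the SLD into paths that can be read off the rooted input tree. We then compute these paths in parallel.

\subsection{Decomposing Dendrograms}\label{sec:paths}

Root $T$ at any vertex $r$. For $v\ne r$, let $\up(v)$ be the edge from $v$ to its parent. Let $\tp(e)$ be the vertex of $C(e)$ closest to $r$. The \defn{bucket} of a vertex $v$ is
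\[
B(v)=\{e\in E:\tp(e)=v\}.
\]
The following lemma is the only structural fact about SLDs that we need (compare~\cite[Sec.~5]{BB26}).

\begin{lemma}\label{lem:paths}
Let $e_1,\dots,e_k$ be the edges of $B(v)$ by increasing weight, where $k\ge0$. In the sequence
\[
v,\ e_1,\ \dots,\ e_k,\ \up(v),
\]
each term after the first is the SLD parent of the term before it. For $v=r$, the term $\up(v)$ is omitted and the sequence ends at the root of the SLD.
\end{lemma}
\begin{proof}
We have $\tp(e)=r$ exactly when $r\in C(e)$, so the case $v=r$ is~\eqref{eq:anc}. Let $v\neq r$. As $C(e)$ is connected, $\tp(e)=v$ exactly when $C(e)$ contains $v$ but not the edge $\up(v)$. This means that $v\in C(e)$ and $w(e)<w(\up(v))$. By~\eqref{eq:anc}, the edge $\up(v)$ is an ancestor of leaf $v$, and $B(v)$ consists of the ancestors that come before it.
\end{proof}

Every vertex starts a sequence and every edge lies in one bucket. So sorting the buckets gives the parent of every node other than the root.

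For example, let $T$ have the edges $ab,\,bc,\,ra,\,dx,\,ad$, named by their weights $1,2,3,4,5$. The nonempty buckets are $B(a)=\{1,2\}$, $B(d)=\{4\}$ and $B(r)=\{3,5\}$. They give the paths $a\to1\to2\to3$, $d\to4\to5$ and $r\to3\to5$. The empty buckets give $b\to1$, $c\to2$ and $x\to4$.

To fill the buckets, we represent each edge $e$ by a \defn{token} of weight $w(e)$. The \defn{route} of a token standing on a vertex of a rooted weighted tree is the longest path that starts there, heads toward the root, and uses no edge heavier than the token.

\begin{lemma}\label{lem:routes}
Place each token $e$ on the lower endpoint of $e$ in $T$. Then the route of $e$ ends at $\tp(e)$, and each vertex lies on at most $h$ routes.
\end{lemma}
\begin{proof}
The route of $e$ starts in $C(e)$. An edge that touches $C(e)$ has weight at most $w(e)$ exactly when it belongs to $C(e)$. So the route stays inside $C(e)$ and stops only at its top. Each vertex lies in at most $h$ clusters $C(e)$, hence on at most $h$ routes.
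\end{proof}

\subsection{Optimal Algorithm via Tree Halving}\label{sec:climb}

It remains to bring every token to the end of its route. We do so in $O(n\log h)$ work, which is optimal for comparison-based algorithms by the lower bound of~\cite{DDGG24} (see Appendix~\ref{sec:lb}).

The basic move is $\Step(U,S)$, where $U$ is a rooted weighted tree and $S$ is a set of its vertices. Every token standing on $S$ advances by one edge along its route in $U$, unless it is already at the end. Repeating this move would fill the buckets, but could take a linear number of rounds. We speed it up by skipping every other level.

\paragraph{Halving a tree.}
Split the non-root vertices of $U$ into those of odd level and those of even level. Let $K$ consist of the root and the smaller class (either class, if they have equal size). Then
\begin{equation}\label{eq:K}
\text{every vertex outside $K$ has its parent in $K$.}
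\end{equation}
The \defn{halved tree} $U'$ has vertex set $K$. In it, each non-root vertex is joined to its nearest proper ancestor in $K$. This new edge replaces a path of one or two edges of $U$, and its weight is the largest weight on that path. By the choice of $K$, the tree $U'$ has at most half as many edges as $U$. Weights may repeat in $U'$, which does no harm.

\begin{algorithm}[ht]
\caption{$\Climb(U)$}\label{alg:climb}
\DontPrintSemicolon
\lIf{$U$ has a single vertex}{\Return}
Compute $K$ and the halved tree $U'$.\;
$\Step(U,\,V(U)\setminus K)$\;\label{line:first}
$\Climb(U')$\tcp*{only the tokens now on $K$ take part}\label{line:rec}
$\Step(U,\,K)$\;\label{line:last}
\end{algorithm}

\begin{lemma}\label{lem:climb}
$\Climb(U)$ brings every token on $U$ to the end of its route, and never places it on a vertex outside that route.
\end{lemma}
\begin{proof}
We induct on the number of edges of $U$; with no edges there is nothing to prove. Fix a token, and let $R$ be its route at the start of the call.

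Suppose that the token is outside $K$ after Line~\ref{line:first}. By~\eqref{eq:K} it did not advance, so it is at the end of $R$. The remaining lines do not touch it.

Otherwise it stands on some $u\in K\cap R$. An edge of $U'$ is no heavier than the token exactly when the same holds for all the edges it replaces. So the route of the token in $U'$ consists of the vertices of $K\cap R$ from $u$ onward. By induction, Line~\ref{line:rec} keeps the token on these vertices and leaves it on the last one. By~\eqref{eq:K}, at most one vertex of $R$ comes after that one, so Line~\ref{line:last} completes the route.
\end{proof}

\paragraph{Implementation.}
Each vertex $v$ of $U$ stores its parent, the weight of its parent edge, its level, an array of its children, and an unsorted array $L(v)$ of the tokens standing on it.

We find $K$ by counting the two classes and filtering. A vertex of $K$ obtains its parent and edge weight in $U'$ in constant time. If its level in $U$ is $d$, then its level in $U'$ is $\lceil d/2\rceil$, whichever class was kept. Its children in $U'$ come from one concatenation: in its old array of children, replace each child outside $K$ by that child's own children.

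For $\Step(U,S)$, each $v\in S$ filters $L(v)$ into the tokens that leave and those that stay, at one comparison per token. Then every vertex concatenates the tokens that stay on it with those that leave its children.

All vertices do this in parallel, and each vertex and token takes part in $O(1)$ filters and concatenations. Therefore, not counting Line~\ref{line:rec},
\begin{equation}\label{eq:cost}
\text{a call with $m$ vertices and $t$ tokens takes $O(m+t)$ work and $O(\log n)$ depth.}
\end{equation}
The tokens are grouped by vertex at all times, so forming the buckets needs no semisort or concurrent writes. Algorithm~\ref{alg:sld} puts the pieces together.

\begin{algorithm}[ht]
\caption{$\SLDClimb(T)$}\label{alg:sld}
\DontPrintSemicolon
\SetKwFor{parfor}{parfor}{do}{}
Root $T$ at any vertex $r$. Set $L(r)\gets[\,]$, and $L(v)\gets[\up(v)]$ for all $v\ne r$.\;
$\Climb(T)$\;
\parfor{each $v\in V$}{
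  Sort $L(v)$ by weight, put $v$ in front, and append $\up(v)$ if $v\neq r$.\;
  In parallel, make each term of this sequence the parent of the term before it.\;
}
\end{algorithm}

\begin{theorem}\label{thm:main}
$\SLDClimb$ is deterministic and outputs the SLD of $T$ using $O(n\log h)$ work and $O(\log^2 n)$ depth.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:routes} and~\ref{lem:climb}, we have $L(v)=B(v)$ for every $v$ when $\Climb(T)$ returns. By Lemma~\ref{lem:paths}, the final loop then writes all the parent pointers correctly.

\paragraph{Work Analysis.}
Number the nested calls of $\Climb$ by $i=0,1,2,\dots$, and let call $i$ have $m_i$ vertices and $t_i$ tokens. The last call returns at once. In every other call $m_i\ge2$, and since the number of edges at least halves each time,
\[
m_i\le 2(m_i-1)<2n/2^i .
\]
By Lemma~\ref{lem:climb}, a token only ever stands on its original route in $T$. By Lemma~\ref{lem:routes}, no vertex ever holds more than $h$ tokens, so $t_i\le h\,m_i$. Also $m_i,t_i\le n$. By~\eqref{eq:cost}, the work of $\Climb(T)$ is at most a constant times
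\[
\sum_{i\ge0}\min\Bigl\{n,\ \frac{2hn}{2^i}\Bigr\}
\ \le\ n\lceil\log h\rceil+\sum_{i\ge\lceil\log h\rceil}\frac{2hn}{2^i}
\ \le\ n\lceil\log h\rceil+4n .
\]
The buckets hold $n-1$ tokens in total and at most $h$ each, so the final loop takes $O(n\log h)$ work. Rooting takes $O(n)$ work.

\paragraph{Depth Analysis.}
There are $O(\log n)$ nested calls, each adding $O(\log n)$ depth by~\eqref{eq:cost}. Rooting takes $O(\log^2 n)$ depth, and the final loop takes $O(\log n+\log^2 h)$. The total is $O(\log^2 n)$.
\end{proof}

\section{Conclusion}

We have reproved that the single-linkage dendrogram can be computed deterministically in $O(n\log h)$ work, and reduced the depth at this work to $O(\log^2 n)$. The height enters the analysis through one fact, that a vertex belongs to at most $h$ clusters. This bounds both the size of a bucket and the number of tokens that reach each halved tree. We have not implemented the algorithm, and a comparison with RCTT and \textsc{Pandora} on large inputs would be of interest.

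\appendix

\section{Related Work}\label{sec:related}

The SLD is also known as the Kruskal tree or the Cartesian tree of a tree. Sequentially, it can be built in linear time if the edges arrive sorted~\cite{BGKRTW,DLW09}. For unsorted edges, Berendsohn~\cite{Ber26} gives a sequential algorithm that is optimal for every fixed input tree. De Man et al.~\cite{DDG25} maintain the SLD under updates.

\paragraph{Parallel Dendrogram Algorithms.}
The closest algorithm to ours is RCTT~\cite{DDGG24}. There, each edge walks up a rake-compress tree until it meets a heavier edge, and the edges that stop together are sorted and linked. We take from it the outline of climbing, bucketing and sorting, and the observation that a set of nodes on one leaf-to-root path has size at most $h$. The buckets of RCTT depend on a contraction that always compresses along the lighter edge, and their correctness is derived from the heap-based algorithm. Our buckets depend only on the choice of root, which is why Lemma~\ref{lem:paths} has a direct proof. \textsc{Pandora}~\cite{SPL24} also assigns edges to chains and sorts them. It finds the chains by recursive contraction after a global sort, in $O(n\log n)$ work.

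\paragraph{Sources of the Ingredients.}
Splitting a merge tree into paths by giving each cluster a representative vertex is the elder rule of topological persistence, used for instance in triplet merge trees~\cite{SM20}. Our buckets are the maximal leftward paths in the ordered dendrogram of Wang et al.~\cite{WYGS21}. Bicsi and Bud\u{a}u~\cite[Sec.~5]{BB26} prove essentially Lemma~\ref{lem:paths} in order to interpret a sequential structure for incremental minimum spanning trees. We claim no novelty for that lemma.

Keeping a sparse set of levels of a tree is a familiar device from level-ancestor algorithms (see, e.g.,~\cite{BV94}). The sum in our work analysis is of the kind that gives $O(k\log(1+n/k))$ bounds for batch operations on trees~\cite{AABDW20}. What we add is the use of these ideas together with the bound of $h$ routes per vertex, which makes plain halving work-optimal.

\section{Lower Bound}\label{sec:lb}

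For completeness we include the lower bound. The argument is the one from~\cite{DDGG24}, which sorts many stars at once. Here the stars are joined into a single tree.

\begin{lemma}
Let $n\ge3$ and $t$ be integers with $\log n\le t\le n-1$. Every comparison-based SLD algorithm makes $\Omega(n\log h)$ comparisons on some $n$-vertex tree whose SLD has height $h\in[t,2t]$.
\end{lemma}
\begin{proof}
Form $q=\lfloor n/(t+1)\rfloor\ge n/(2t+2)$ stars with $t$ edges each, and one smaller star from the remaining vertices, if there are any. Connect the centers by a path whose edges are heavier than all star edges. Fix the weights on the path by making a middle edge the heaviest and recursing on both sides.

However the star edges are ordered, each vertex lies in at most $t$ clusters created by star edges and at most $\lceil\log n\rceil\le t$ clusters created by path edges. The center of a full star lies in at least $t$ clusters. So $t\le h\le2t$.

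By~\eqref{eq:anc}, the first $t$ ancestors of such a center are the edges of its star in sorted order. Hence there are at least $(t!)^q$ possible outputs, and some input requires $q\log(t!)=\Omega(n\log t)=\Omega(n\log h)$ comparisons.
\end{proof}

Some slack in the height is necessary. If $h=\log n$ exactly, then every cluster splits into equal halves. A tree has at most one edge that splits it equally, so in that case the unweighted tree already determines the SLD.

\end{document}
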